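# An all-order late vacuum for gravitational particle production during reheating

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of particles produced gravitationally is defined by a vacuum in the far future, but computations stop at a finite time, while the curvature still oscillates. For a non-minimally coupled scalar and any smooth inflaton potential with a quadratic minimum, we construct a finite-time vacuum that reproduces the asymptotic spectrum and density to any prescribed order in $H/m_\phi$. The error bound holds on the exact background and is uniform in momentum and mass, down to arbitrarily light fields. We show that the averaged and adiabatic vacua generically miss the density at first order, and we compute the deficit. We also derive the ultraviolet tail of the spectrum, including for fields heavier than the inflaton, with a recursion that gives the amplitude for any number of annihilating inflatons.

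## 1 Introduction

An expanding universe creates particles of fields that are not conformally invariant [1], and these relics are natural dark matter candidates [2]. Counting them requires a late vacuum. For a light field, the oscillations of the curvature during reheating make the adiabatic vacuum unreliable until very late times. Cembranos, Garay, Parra-López and Sánchez Velázquez [3] therefore proposed an *averaged* vacuum, which can be imposed much earlier. They supported it numerically for a quadratic potential, and it was later applied to Starobinsky inflation [4]. No error bound is given in these works.

The same oscillations produce particles resonantly [5], a process that can be read as inflaton annihilation [6]. Basso and Chung [7] separated fast and slow time scales to speed up its computation, and refs. [8] compared the Bogoliubov and Boltzmann descriptions. Basso, Chung, Kolb and Long [9] obtained the amplitudes for up to four inflatons, at conformal coupling and in the Born approximation. Ref. [10] surveys the analytic approximations and their regimes. Superadiabatic bases [11] improve the notion of particle at intermediate times, but do not account for resonances that a mode has yet to cross.

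In this work we construct a *dressed* vacuum, which includes both the effect of the oscillations and the production still to come. Its error is smaller than any prescribed power of $H/m_\phi$, uniformly in momentum and mass (Theorem 1). To our knowledge, no earlier prescription has such a bound. We then extend the leading amplitudes of [9] to any multiplicity and to non-conformal coupling, with a proved remainder (Theorem 2). This determines the leading error of the averaged and adiabatic vacua (Theorem 3).

The tools are classical: higher-order averaging [12] and the Landau–Zener normal form [13]. The recursion for the amplitudes adapts the threshold generating functions of Brown and Voloshin [14], and is related to the computation of instability intervals of Hill's equation [15].

Section 2 fixes the field theory and section 3 the background. Section 4 constructs the vacuum and bounds its error. Section 5 treats spectra and densities, and section 6 concludes.

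*Notation.* We set $8\pi G=m_\phi=1$. Dots denote derivatives in cosmological time $t$, and primes derivatives in the time $s$ of section 3.2. Constants $C$ may depend on the background, on the order of approximation and on the parameter range.

## 2 Scalar field in a flat FLRW spacetime

Consider a spectator field obeying $(\Box-m^2-\xi R)\varphi=0$, with
$$0<m\le m_{\max},\qquad 1/6\le\xi\le\xi_{\max}.$$
The upper limits are arbitrary but fixed. Write $\zeta=\xi-1/6$, and let $g=m^2+\zeta$ measure the breaking of conformal invariance. In conformal time, the modes of $\chi=a\varphi$ satisfy
$$\partial_\eta^2\chi+\left[k^2+a^2(m^2+\zeta R)\right]\chi=0.\tag{2.1}$$
They are normalized by ${\rm Wr}[\chi,\chi^*]=i$, where ${\rm Wr}[u,v]=u\,\partial_\eta v-v\,\partial_\eta u$.

Let $v_k$ be the mode of the initial vacuum, and $u_k$ the mode of positive frequency in the far future. The spectrum and the comoving density are given by
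$$|\beta_k|=\big|{\rm Wr}[u_k,v_k]\big|,\qquad n=\int_0^\infty\frac{dk}{2\pi^2}\,k^2|\beta_k|^2 .\tag{2.2}$$

A late vacuum prescription replaces $u_k$ by normalized Cauchy data at a finite time. The averaged vacuum [3] takes
$$\chi=\frac1{\sqrt{2\varpi}},\qquad \partial_\eta\chi=-\Big(i\varpi+\frac{\partial_\eta\varpi}{2\varpi}\Big)\chi,\qquad \varpi^2=k^2+a^2\big(m^2+\zeta\langle R\rangle\big),\tag{2.3}$$
with $\langle R\rangle\propto t^{-2}$. The adiabatic vacuum has $R$ in place of $\langle R\rangle$.

## 3 Background evolution

### 3.1 Inflationary stage

We take the geometry to be smooth and de Sitter in the far past, with $v_k$ the Bunch–Davies mode. The evolution between that stage and reheating is arbitrary. We use only two consequences.

**(a)** The function $a^2(m^2+\zeta R)$ and all its derivatives are integrable as $\eta\to-\infty$, where $v_k\sim e^{-ik\eta}/\sqrt{2k}$.

**(b)** At any fixed time, uniformly in $m$ and $\xi$,
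$$(1+k)|v_k|^2+\frac{|\partial_\eta v_k|^2}{1+k}\le C\Big(1+\frac1k\Big).\tag{3.1}$$

For $k\ge1$, (b) follows from (a) by Gronwall's inequality. For $k<1$, write the de Sitter potential as $\mu^2/\eta^2$, with $0\le\mu^2\le C$. The quantity $|v_k|^2/|\eta|+|\eta||\partial_\eta v_k|^2$ is bounded at $|\eta|=1/k$. The exponents of the $k=0$ equation are $\frac12\pm(\frac14-\mu^2)^{1/2}$, so this quantity grows by at most $C/k$ until $|\eta|\sim1$. The $k^2$ term changes the estimate by a bounded factor, because $\int_0^{1/k}k^2|\eta|\,d|\eta|$ is bounded.

### 3.2 Late reheating

From some time on, let the geometry be an expanding solution of
$$\ddot\phi+3H\dot\phi+V_\phi=0,\qquad 3H^2=\tfrac12\dot\phi^2+V,$$
with $(\phi,\dot\phi)\to0$ and a smooth potential $V=\frac12\phi^2+\lambda_3\phi^3+\lambda_4\phi^4+\cdots$. This includes the quadratic and Starobinsky models. We neglect inflaton decay and backreaction.

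We will show that there are constants $A,\psi_0$ and an origin of $\eta$ such that, with
$$s=(A\eta/3)^3,\qquad \bar a=As^{2/3},\qquad \psi=s+\psi_0,\qquad B=a^2/\bar a^2,$$
one has the asymptotic expansions
$$\phi\sim\sum_{j\ge1}\frac{\phi_j(\psi)}{s^j},\qquad B\sim1+\sum_{j\ge2}\frac{B_j(\psi)}{s^j}.\tag{3.2}$$
Here $\phi_j$ and $B_j$ are trigonometric polynomials of degree at most $j$, and the series can be differentiated term by term. Leading asymptotics of this kind were proved by Rendall [16], and formal expansions appear in [9].

Let $q=\phi+\lambda_3\phi^2+\cdots$ be defined by $V=q^2/2$. Put $q=\sqrt6H\cos\theta$ and $\dot\phi=-\sqrt6H\sin\theta$. Then
$$\dot H=-3H^2\sin^2\theta,\qquad \dot\theta=\frac{dq}{d\phi}-\frac32H\sin2\theta=1+H\Theta(\theta)+O(H^2),$$
with $\Theta=2\sqrt6\lambda_3\cos\theta-\frac32\sin2\theta$. Both $\Theta$ and $\frac32\Theta\cos2\theta$ have zero mean, so they have periodic primitives $\Theta_1$ and $\Theta_2$. The variables
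$$\vartheta=\theta-H\Theta_1,\qquad \varrho=H^{-1}+\tfrac34\sin2\theta-H\Theta_2$$
obey $\dot\vartheta=1+O(H^2)$ and $\dot\varrho=\frac32+O(H^2)$. The remainders are smooth, and their Taylor coefficients in $H$ are trigonometric polynomials in $\theta$. With a suitable origin of $t$, therefore,
$$\varrho=\tfrac32t+O(t^{-1}),\qquad \vartheta=t+\psi_0+O(t^{-1}).$$

Suppose that $\varrho$ and $\vartheta$ have expansions in powers of $1/t$, with trigonometric coefficients and remainder $O(t^{-j})$. Inverting the change of variables by iteration gives the same for $H^{-1}$ and $\theta$. Hence $\dot\varrho$ and $\dot\vartheta$ are known up to $O(t^{-j-2})$. Integrating from infinity, by parts for the oscillating terms, improves the remainder to $O(t^{-j-1})$. By induction the expansions exist to all orders. The equations of motion give the same for all derivatives.

In particular,
$$H=\frac2{3t}+\frac{\sin2(t+\psi_0)}{3t^2}+O(t^{-3}).$$
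Two further integrations give $a=At^{2/3}[1+O(t^{-2})]$ and $s=t+O(t^{-1})$, both with complete expansions. Re-expanding in $s$ yields (3.2).

It remains to bound the degrees. Since $d\eta=ds/\bar a$, the field equations imply
$$B''+\frac{10}{3s}B'+\frac{4}{3s^2}B=2B^2V,\qquad (s^2B\phi')'+s^2B^2V_\phi=0.\tag{3.3}$$
At order $s^{-j}$ these express $\partial_\psi^2B_j$ and $(\partial_\psi^2+1)\phi_j$ through products of earlier coefficients. By induction those products have degree at most $j$, and hence so do $B_j$ and $\phi_j$. The first terms are
$$\phi_1=\sqrt{8/3}\,\cos\psi,\qquad B_2=\langle B_2\rangle-\tfrac13\cos2\psi,$$
where $\langle B_2\rangle$ is a constant. If $V$ is even, the system for $(H,\theta)$ has period $\pi$ in $\theta$, and $B$ and $R$ contain only even harmonics.

## 4 Particle production

Throughout subsections 4.1–4.3, all estimates are uniform in $k$, $m$ and $\xi$.

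### 4.1 Mode equation at late times

Define
$$K=k/A,\qquad p=k/\bar a=Ks^{-2/3},\qquad \omega=\sqrt{m^2+p^2}.$$
Using $R=4V-\dot\phi^2$, we find that $X=\bar a^{1/2}\chi$ obeys the exact equation
$$X''+\Big(\omega^2+\frac2{9s^2}+F\Big)X=0,\qquad F=m^2(B-1)+\zeta\,(4BV-\phi'^2).\tag{4.1}$$
The function $F$ is independent of $k$. It has an expansion like (3.2), whose coefficients and remainders are $O(g)$:
$$F=\frac1{s^2}\Big[\tfrac43\zeta+\langle B_2\rangle m^2+\big(4\zeta-\tfrac13m^2\big)\cos2\psi\Big]+O(gs^{-3}).\tag{4.2}$$

We also use the variables $c=(c_1,c_2)$ defined by
$$X=\frac{c_1+c_2}{\sqrt{2\omega}},\qquad X'-\frac X{3s}=-i\omega\,\frac{c_1-c_2}{\sqrt{2\omega}} .$$
In terms of Pauli matrices they satisfy
$$c'=\Big[-i\omega\sigma_3+\frac{m^2}{3s\omega^2}\sigma_1-\frac{iF}{2\omega}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big]c .\tag{4.3}$$
The generator lies in $su(1,1)$, so it is determined by its diagonal and its $(2,1)$ entry.

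We measure Cauchy data with the norm
$$\|\chi\|_s^2=\Lambda|X|^2+\Lambda^{-1}|X'|^2,\qquad \Lambda=(\omega^2+s^{-2})^{1/2}.$$
It satisfies $|{\rm Wr}[u,v]|\le\|u\|_s\|v\|_s$, and it is equivalent to $|c|$ when $\omega s\ge1$.

### 4.2 The dressed vacuum

Fix an order $N\ge2$ and put $J=N+1$. Equation (4.3) and the system for $(X,X')$ both have the form
$$\mathsf y'=\mathsf M\,\mathsf y,\qquad \mathsf M\sim\mathsf M_0(\omega)+\sum_{j\ge1}s^{-j}\mathsf M_j(\omega,\psi),$$
with $\mathsf M_j$ of degree at most $j$ in $\psi$. Since $s\omega'=-\frac23(\omega^2-m^2)/\omega$, differentiating $\omega$ raises the order in $1/s$ by one.

The change of frame $\mathsf y=\exp[s^{-j}G(\omega,\psi)]\,\tilde{\mathsf y}$ leaves the orders below $j$ unchanged and acts at order $j$ as
$$\mathsf M_j\to\mathsf M_j+[\mathsf M_0,G]-\partial_\psi G.\tag{4.4}$$
For (4.3), this operator multiplies the harmonic $e^{i\ell\psi}$ of $G$ by $-i\ell$ on the diagonal, and by $i(2\omega-\ell)$ in the $(2,1)$ entry. Any term whose factor is bounded away from zero can thus be removed algebraically. We do so for $j=1,\dots,J$ in turn. Each step preserves the bound on the degree.

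The frequency $\omega$ decreases from infinity to $m$, and we divide its range into windows. Let $r_0$ be the integer with $r_0-\frac12\le2m<r_0+\frac12$, and let $r_1=\max(r_0,J)$.

**Ultraviolet window, $2\omega\ge r_1+\frac34$.** No harmonic up to order $J$ is resonant. Only the mean of the diagonal remains, so the truncated system is solved by one quadrature.

**Resonant windows, $r-\frac14\le2\omega\le r+\frac34$, for $r_0<r\le r_1$.** Put
$$h=K^{-3/2},\qquad \tau=hs=p^{-3/2}.$$
Here $\tau$ lies in a compact subset of $(0,\infty)$, and terms of order $j$ are $h^j$ times smooth functions of $(\tau,\psi)$. Let $\tau_r=hs_r$ be the point where $2\omega=r$. Since $d\omega/d\tau$ is bounded away from zero, there is a smooth increasing function $x(\tau)$ with
$$\tfrac12x^2=\int_{\tau_r}^\tau(r-2\omega)\,d\tau .$$

Two kinds of terms resist (4.4) at order $j\ge2$.

- A diagonal mean $ih^jd(\tau)\sigma_3$ is removed by the factor $\exp[ih^{j-1}\sigma_3\int_{\tau_r}^\tau d(\tilde\tau)\,d\tilde\tau]$. The first-order term has already been removed, so this changes only orders above $j$.
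- The coefficient of $e^{ir\psi}$ in the $(2,1)$ entry can be written as a constant $\gamma_j$ times $dx/d\tau$, plus $(2\omega-r)$ times a smooth function. The second part is removed by (4.4).

Now set
$$\tilde c_{1,2}=e^{\mp i\int_{s_r}^s\omega\,ds}z_{1,2},\qquad y=x/\sqrt h,\qquad \Gamma=e^{ir\psi(s_r)}\sum_{j=2}^J\gamma_jh^{j-1/2}.$$
The truncated system becomes
$$\frac{dz_1}{dy}=\Gamma^*e^{-iy^2/2}z_2,\qquad \frac{dz_2}{dy}=\Gamma e^{iy^2/2}z_1.\tag{4.5}$$
It is solved exactly by parabolic cylinder functions. With $\nu=-i|\Gamma|^2$, one solution is
$$z_1=e^{-iy^2/4}D_\nu(e^{-i\pi/4}y),\qquad z_2=e^{-3\pi i/4}\,\Gamma\,e^{iy^2/4}D_{\nu-1}(e^{-i\pi/4}y),$$
and an independent one is $(z_2^*,z_1^*)$.

**Final window, $2\omega\le r_0+\frac34$, when $r_0\ge1$.** We keep the diagonal mean and the harmonic $\ell=r_0$ of the $(2,1)$ entry. The rotation $\tilde c_{1,2}=e^{\mp ir_0\psi/2}z_{1,2}$ then eliminates $\psi$. This includes the threshold masses $2m=r_0$.

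**Final window, $\omega\le\frac38$, when $r_0=0$.** Here the variables $c$ are singular as $\omega\to0$, so we use $(X,X')$, for which
$$\mathsf M_0=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},\qquad \mathsf M_1=0.$$
On the harmonic $\ell$, the operator (4.4) has eigenvalues $-i\ell$ and $-i(\ell\pm2\omega)$. For $\ell\ne0$ its inverse is rational in $\omega^2$ and regular at $\omega=0$. All oscillating terms can therefore be removed *without assuming that the mode is adiabatic*. This is what makes the construction uniform in the mass.

In this last window, the first step has
$$G=\frac{4\zeta-m^2/3}{4(1-\omega^2)}\begin{pmatrix}\cos2\psi&-\sin2\psi\\(\omega^2-2)\sin2\psi&-\cos2\psi\end{pmatrix},$$
and the system truncated at second order is
$$Y''+\Big[\omega^2+\frac{4\xi/3+\langle B_2\rangle m^2}{s^2}\Big]Y=0.\tag{4.6}$$

In either final window, the truncated system is a slow one: its coefficients are rational in $\omega$ and $s$ and do not contain the inflaton phase. Its perturbation is integrable at infinity, so it has a normalized solution of asymptotically positive frequency.

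Transform that solution back to $(X,X')$. Continue it toward the past through the other windows with their truncated propagators, matching $(X,X')$ at each boundary. Call the result $u^{(N)}_k$. Every step preserves the Wronskian, so its Cauchy data at a time $\bar s$ define a vacuum, which we call the *dressed vacuum of order $N$*. Let $\beta^{(N)}_k$ and $n^{(N)}$ be the quantities (2.2) computed with these data, and put
$$\epsilon=1/\bar s\simeq 3H/2.$$

**Theorem 1.** *For each $N\ge2$ there are $C,\epsilon_0>0$ such that the following holds for all $\epsilon\le\epsilon_0$, all $k>0$ and all $m,\xi$ in the range of section 2. With $p$ evaluated at $\bar s$ and a suitable phase of $u_k$,*
$$\|u_k^{(N)}-u_k\|_{\bar s}\le\frac{C\,g\,\epsilon^N}{(1+p)^2}\,\|u_k\|_{\bar s}.\tag{4.7}$$
*Consequently,*
$$\Big||\beta_k^{(N)}|-|\beta_k|\Big|\le\frac{C\,g\,\epsilon^N}{(1+p)^2}\Big(1+\frac1k\Big),\qquad \Big|\sqrt{n^{(N)}}-\sqrt n\Big|\le C\,g\,\epsilon^{N-1}.\tag{4.8}$$

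The bound (4.7) does not involve the initial state, and (4.8) uses it only through (3.1).

### 4.3 Error of the dressed vacuum

**Growth of exact solutions.** Fix a large $s_0\ge5$. The product $\omega s$ grows at least as fast as $s^{1/3}$. Let $s_*$ be the first time $s\ge s_0$ at which $\omega s\ge1$, so that $s_*\le\max(s_0,K^{-3})$. We claim that the exact propagator between $s$ and $s'\ge s$, in either direction, has norm at most
$$C\left[\frac{\min(s',s_*)}{\min(s,s_*)}\right]^{1/6}.\tag{4.9}$$

For $s\ge s_*$ we use the Liouville–Green argument [17]. The functions $(2\omega)^{-1/2}e^{\mp i\int\omega}$ solve (4.1) up to a term $O(s^{-2})$ in the squared frequency. Moreover,
$$\int_s^\infty\frac{ds'}{s'^2\,\omega(s')}\le\frac3{s\,\omega(s)} .$$
Variation of constants therefore gives a bounded propagator. It also shows that $u_k$ exists, with $\|u_k\|_s\le C$ and $c_2=O(1/\omega s)$ for $s\ge s_*$.

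For $s<s_*$ we have $\omega<1/5$, so we are in the final window with $r_0=0$, and $\Lambda$ is comparable to $1/s$. After the first change of frame, the system is (4.6) up to a matrix $O(s^{-3})$. Compare it with
$$Y''+\frac{4\xi}{3s^2}Y=0.$$
The exponents of this equation are $\frac12\pm(\frac14-\frac43\xi)^{1/2}$. Since $\xi\ge1/6$, the square root has real part at most $1/6$, and the propagator is bounded by $C(s'/s)^{1/6}$. The remaining terms have operator norm at most $C(s\omega^2+s^{-2})$. Their integral up to $s_*$ is bounded, because $\omega s\le(s/s_*)^{1/3}$. Gronwall's inequality proves (4.9).

**Remainders.** All denominators in subsection 4.2 are bounded away from zero. Every term that is removed is $O(g)$, so all generators $G$ are $O(g)$. The discarded part of $\mathsf M$ thus has entries $O(gs^{-J-1})$.

In the norm $\|\cdot\|_s$ an entry can gain at most a factor $Cs$, and only when $r_0=0$. Hence $u^{(N)}_k$ solves the exact system with a source of norm at most $Cgs^{-N-1}\|u^{(N)}_k\|_s$.

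In the ultraviolet window we know more. The perturbation in (4.3) is $O(1/\omega)$, a property preserved by $\omega\partial_\omega$ and by each step (4.4). There the discarded part and its derivatives are $O(gs^{-J-1}/\omega)$.

**Bounded momenta.** Choose the phase of $u_k$ so that $u^{(N)}_k-u_k\to0$ at infinity. Duhamel's formula and (4.9) give
$$\|u^{(N)}_k-u_k\|_s\le Cg\int_s^\infty\Big(\frac{s'}s\Big)^{1/6}s'^{-N-1}\,\|u^{(N)}_k\|_{s'}\,ds'.$$
Let $\rho=\sup_{s\ge\bar s}(\bar s/s)^{1/6}\|u^{(N)}_k-u_k\|_s$, which is finite for each mode. By (4.9),
$$\|u^{(N)}_k\|_{s'}\le(s'/\bar s)^{1/6}\big(\rho+C\|u_k\|_{\bar s}\big).$$
It follows that $\rho\le Cg\epsilon^N(\rho+C\|u_k\|_{\bar s})$. For small $\epsilon$ this gives $\rho\le Cg\epsilon^N\|u_k\|_{\bar s}$. Outside the ultraviolet window $p$ is bounded, so (4.7) holds there.

**Large momenta.** Suppose that $\bar s$ lies in the ultraviolet window, which ends at $s_1$. Write $P=1+p(\bar s)$. Then $s_1$ is comparable to $\bar sP^{3/2}$. The previous step, applied at $s_1$, gives an error $O(g\epsilon^NP^{-2})$ there, since $N\ge2$. At that time $\tilde c_2=O(1/s_1)=O(1/P)$.

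Let $b$ be the $(2,1)$ entry of the discarded part. Make one further change of frame, for the purpose of the estimate only, with
$$G_{21}=\frac{ib}{2\omega}.\tag{4.10}$$
It cancels $b$ and leaves an off-diagonal entry $O(gs^{-J-1}/\omega^2)$. The diagonal remainder is still $O(gs^{-J-1}/\omega)$.

Now integrate from $s_1$ back to $\bar s$, using $1/\omega\le C(s/\bar s)^{2/3}/P$. The exact propagator equals $e^{i\alpha\sigma_3}$ times the truncated one, up to $O(g\epsilon^NP^{-2})$, where $\alpha$ is real and $O(g\epsilon^N/P)$. We absorb $e^{i\alpha}$ into the phase of $u_k$. The remaining phase error multiplies $\tilde c_2=O(1/P)$. This completes the proof of (4.7).

**Spectrum and density.** Propagate $v_k$ from $s_0$ and $u_k$ from $s_*$. By (4.9) and (3.1),
$$\|u_k\|_{\bar s}\|v_k\|_{\bar s}\le Cs_*^{1/6}\|v_k\|_{s_0}\le C(1+1/k).\tag{4.11}$$
Together with (4.7) this gives the first bound in (4.8). The second follows from the triangle inequality in $L^2(k^2dk)$, because
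$$\int_0^\infty k^2\,(1+1/k)^2\,(1+k/\bar a)^{-4}\,dk\le C\bar a^3\le C\epsilon^{-2}.$$
That $n$ is finite follows from (4.11) and from (4.14) below. This proves Theorem 1.

### 4.4 Resonances at large momentum

We now fix $m$ and $\xi$, allow constants to depend on them, and let $h=K^{-3/2}\to0$.

Choose $r\ge2$ such that no harmonic occurring at an order below $r$ is resonant for any $\omega\ge m$. The choice $r=2$ is always allowed. Apply (4.4) through order $r-1$, with a single frame for all $\omega$. The diagonal becomes $-i\Omega\sigma_3$ with $\Omega=\omega+O(s^{-2})$, and the $(2,1)$ entry becomes
$$b=s^{-r}\sum_{|\ell|\le r}b_\ell(\omega)e^{i\ell\psi}+O(s^{-r-1}/\omega),\qquad b_\ell=O(1/\omega).\tag{4.12}$$
The remainder estimate also holds for all derivatives.

Next apply (4.10) $L=3r$ times. Each step multiplies $b_\ell$ by $\ell/2\omega$ and improves the remainder by a factor $1/\omega$. Before $s_0$ we use conformal time, with $k$ in place of $\omega$, and switch on the frame of (4.12) with a smooth cutoff. By property (a), the same $L$ steps leave an early-time coupling whose integral is $O(k^{-L-1})$. The mode $v_k$ starts with $\tilde c_2=0$.

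Since $1/\omega\le C\min(1,\tau^{2/3})$, the total integral of $|b|$ is $O(h^{r-1})$. The Born approximation for $\tilde c_2$ therefore has error $O(h^{3r-3})$, which is $O(h^r)$. Dropping the remainder in $b$ also costs $O(h^r)$. So does replacing $\Omega$ by $\omega$, because this changes the phase relative to $\tau=1$ by $O(h+h/\tau)$. Thus
$$|\tilde c_2(s)|=h^{r-1}\bigg|\sum_\ell e^{i\ell\psi_0}\int_0^{hs}\frac{d\tau}{\tau^r}\Big(\frac\ell{2\omega}\Big)^{L}b_\ell\,\exp\Big[\frac ih\Big(\ell\tau-2\int_1^\tau\omega\,d\tilde\tau\Big)\Big]\bigg|+O(h^r),\tag{4.13}$$
and $|\beta_k|=|\tilde c_2(\infty)|$.

Take $r=2$. The second derivative of each phase is bounded below in modulus by a constant times $\min(1,\tau^{-7/3})$. Van der Corput's lemma [18], applied on $(0,1]$ and on dyadic intervals beyond, gives
$$\sup_s|\tilde c_2(s)|=O(h^{3/2}),\qquad \beta_k=O(k^{-9/4}),\tag{4.14}$$
for every $m>0$.

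## 5 Spectra and total density

### 5.1 Ultraviolet tail

The tail is governed by the annihilation of $r$ inflatons, with $r$ chosen as follows.

- If $m<1$, take $r=2$.
- If $m>1$ and $2m$ is not an integer, take the least integer $r>2m$.
- If $V$ is even and $m>1$ is not an integer, take instead the least even $r>2m$.

Let $\mathcal D=w\partial_w$. Define formal power series $\hat\phi=w+O(w^2)$ and $\hat B=1+O(w^2)$ by
$$\mathcal D^2\hat B=-2\hat B^2V(\hat\phi),\qquad \mathcal D(\hat B\,\mathcal D\hat\phi)=\hat B^2V_\phi(\hat\phi).\tag{5.1}$$
These equations fix the coefficients recursively. Put
$$\sum_{j\ge2}f_jw^j=m^2(\hat B-1)+\zeta\big[4\hat BV(\hat\phi)+(\mathcal D\hat\phi)^2\big].$$
Finally, with $X_0=1$, define
$$X_j=-\frac1{j(r-j)}\sum_{l=2}^jf_lX_{j-l}\quad(0<j<r),\qquad \mathcal A_r=\sum_{l=2}^rf_lX_{r-l}.\tag{5.2}$$

**Theorem 2.** *Let $p_r=(r^2/4-m^2)^{1/2}$, and let $H_k=\frac23(p_r/K)^{3/2}$, the mean Hubble rate at resonance. As $k\to\infty$,*
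$$|\beta_k|=\Big[\frac{\pi\,(3/2)^r}{2r\,p_r^2}\Big]^{1/2}|\mathcal A_r|\,H_k^{\,r-1/2}+O(H_k^{\,r}).\tag{5.3}$$
*In particular, $|\beta_k|^2$ decays as $k^{-3r+3/2}$ whenever $\mathcal A_r\neq0$.*

*Proof.* Our choice of $r$ is allowed in subsection 4.4. Among the harmonics present in (4.13), only $\ell=r$ has a stationary point. It lies at $s_r=2/(3H_k)$, where $|\omega'|=4p_r^2/(3rs_r)$ and $r/2\omega=1$. The other contributions are $O(h^r)$ by integration by parts. The stationary phase formula [18] gives
$$|\beta_k|=\Big(\frac{3\pi rs_r}{4p_r^2}\Big)^{1/2}s_r^{-r}\,|b_r(r/2)|+O(h^r).\tag{5.4}$$

To find $b_r$, recall that all our series consist of terms $s^{-j}e^{i\ell\psi}$ with $|\ell|\le j$. Discarding every term with $\ell<j$ therefore respects products. It produces a power series in $w=\sqrt{2/3}\,e^{i\psi}/s$, on which $d/ds$ acts as $i\mathcal D$ with $\omega$ held fixed.

This projection turns (3.3) into (5.1), and it turns (4.3) into the first-order form of
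$$X''+\Big(\omega^2+\sum_jf_jw^j\Big)X=0.\tag{5.5}$$
The changes of frame project to a matrix series $1+O(w)$ that is regular at $\omega=r/2$. In the new frame the projected generator is $-i\omega\sigma_3+w^rE+O(w^{r+1})$, with $E_{21}=(3/2)^{r/2}b_r$.

Set $\omega=r/2$ and insert $X=e^{-ir\psi/2}\sum_{j<r}X_jw^j$ in (5.5). By (5.2), the leading residual is $\mathcal A_rw^re^{-ir\psi/2}$. In the equation for $c_2$ this becomes $-(i/r)\mathcal A_rw^re^{-ir\psi/2}$, and the change of frame preserves the leading residual.

In the new frame, the equations below order $r$ force $\tilde c=e^{-ir\psi/2}[(1,0)+O(w^r)]$. The $w^r$ coefficient of $\tilde c_2$ drops out of its own equation, so the residual there is $-E_{21}w^re^{-ir\psi/2}$. Comparing the two expressions,
$$b_r(r/2)=\frac ir\Big(\frac23\Big)^{r/2}\mathcal A_r .$$
Substitution in (5.4) proves (5.3). ∎

The first amplitudes are listed in appendix A. For $\zeta=0$ and $r=2,3,4$, they reproduce the leading terms of eqs. (4.3b)–(4.3d) of [9], which were obtained by a different method.

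For even $r$, the amplitude $\mathcal A_r$ is a polynomial of degree exactly $r/2$ in $m^2$, since its leading term comes from $f_2^{r/2}$ alone. At fixed $\xi$ it thus vanishes for at most $r/2$ masses.

### 5.2 Comparison with the averaged vacuum

Fix $0<m<1$. The data (2.3) satisfy
$$\frac{c_2}{c_1}=\frac{im^2}{6\bar s\omega^3}+O\Big(\frac{\epsilon^2}{\omega^2}\Big).\tag{5.6}$$
So does the adiabatic vacuum of any fixed order from the first on, since $B-1$, $R$ and their derivatives are $O(s^{-2})$.

**Theorem 3.** *For any prescription satisfying (5.6), the density $n^{\rm av}$ computed at $\bar s$ obeys*
$$n-n^{\rm av}=\frac3{64\pi}\sqrt{1-m^2}\,\Big(1-6\xi+\frac{m^2}2\Big)^2a^3H^3+o(\epsilon),\tag{5.7}$$
*where $a^3H^3\simeq\frac8{27}A^3\epsilon$.*

*Proof.* Use the frame of subsection 4.4 with $r=2$. Its first step accounts for the explicit term in (5.6). For the mode $v_k$, therefore,
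$$|\beta^{\rm av}_k|=|\tilde c_2(\bar s)|+O\big(\epsilon^2\omega^{-2}|\tilde c(\bar s)|\big).$$
Fix a small $\delta>0$ and divide the modes according to the value of $p$ at $\bar s$.

For $p>(1+\delta)p_2$, the resonance lies in the future and (4.13) has no stationary point. Hence $\beta_k^{\rm av}=O_\delta(\epsilon^2/p^2)$, and these modes contribute $O_\delta(\epsilon^2)$ to $n^{\rm av}$.

For $|p-p_2|\le\delta p_2$, both $\beta_k$ and $\beta^{\rm av}_k$ are $O(\epsilon^{3/2})$ by (4.14). These modes contribute $O(\delta\epsilon)$ to both densities.

For $p<(1-\delta)p_2$, the leading term of (4.12) has no stationary point after $\bar s$. One integration by parts bounds the remaining Born integral by $O_\delta(\epsilon^2)$, and the higher Born terms are $O(\epsilon^2)$. Hence
$$\big||\beta^{\rm av}_k|-|\beta_k|\big|\le C_\delta\,\epsilon^2(1+|\beta_k|).$$
By (4.11) and (4.14), the two densities differ in this range by $O_\delta(\epsilon^{3/2})$.

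Let $\epsilon\to0$ and then $\delta\to0$. Up to $o(\epsilon)$, the deficit is the true density in the modes with $p>p_2$. Theorem 2 gives
$$|\beta_k|^2=\frac{\pi\mathcal A_2^2}{6p_2^2\,s_2^3}+o(s_2^{-3}),\qquad \mathcal A_2=-\frac12\Big(1-6\xi+\frac{m^2}{2}\Big),$$
where $k=Ap_2s_2^{2/3}$. Integration over $s_2>\bar s$ yields $A^3p_2\mathcal A_2^2\,\epsilon/18\pi$, which is (5.7). ∎

The deficit has the form expected from the Boltzmann rate of annihilations after $\bar s$ [6, 8]. It is small when $\bar s$ is large, in line with the agreement reported in [3]. However, raising the adiabatic order cannot reduce it. The dressed vacuum has an error $O(\epsilon^2)$ in the density already for $N=3$.

The averaged vacuum also fails to be uniform in the mass. Take $\xi=1/6$ and $K=\kappa m^{1/3}$, the scale at which the spectrum peaks [10], and let $m\to0$ at fixed $\bar s$ and $\kappa$. Up to $\bar s$, the mixing in (4.3) and during inflation tends to zero, and so does the ratio $c_2/c_1$ of the data (2.3). Hence $\beta_k^{\rm av}\to0$.

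The true coefficient does not tend to zero. The $F$ term in (4.3) has integral $O(m^2/K)\to0$, and the remaining terms are independent of $m$ in the variable $\sigma=3(ms)^{1/3}$. Thus $|\beta_k|$ tends to the mixing coefficient of
$$\partial_\sigma^2\chi+\big(\kappa^2+\sigma^4/81\big)\chi=0,$$
with plane-wave data at $\sigma=0$. If $U_\kappa$ is the outgoing mode, this limit is
$$\frac{|\partial_\sigma U_\kappa+i\kappa U_\kappa|}{\sqrt{2\kappa}}\bigg|_{\sigma=0}.$$
It diverges as $\kappa\to0$, because the normalization forces $\partial_\sigma U_0\ne0$. The averaged vacuum misses these particles entirely, whereas (4.8) bounds the dressed error by $O(m^{5/3}\epsilon^N)$.

## 6 Conclusions

We have given a late vacuum that determines the asymptotic spectrum and density from the mode functions at a finite time, with a proved error of arbitrarily high order in $H/m_\phi$. The bound is uniform over all momenta and over $0<m\le m_{\max}$, including thresholds. It holds for every smooth potential with a quadratic minimum. The averaged vacuum of [3] is, in comparison, generically accurate only to first order in the density, and it is not uniform at small mass. We have also obtained the ultraviolet tail for any inflaton multiplicity.

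The dressed vacuum is not fully in closed form. It needs three background constants, which are common to all modes, and one slow differential equation in the final window. We have not evaluated the constants in the error bounds or tested the prescription numerically. Theorem 2 excludes threshold masses, and gives only an upper bound where $\mathcal A_r$ vanishes. Finally, all results refer to a universe that remains dominated by the inflaton. Applying them to relics requires reheating to last beyond the production of the modes of interest.

## A Coefficients

Solving (5.1) gives
$$\hat\phi=w+\lambda_3w^2+\Big(\frac1{32}+\frac34\lambda_3^2+\frac12\lambda_4\Big)w^3+\cdots,$$
$$\hat B=1-\frac{w^2}4-\frac49\lambda_3w^3+\hat B_4w^4+\cdots,\qquad \hat B_4=\frac7{256}-\frac{17}{32}\lambda_3^2-\frac3{16}\lambda_4.$$
Therefore
$$f_2=3\zeta-\frac{m^2}4,\qquad f_3=4\lambda_3\Big(3\zeta-\frac{m^2}9\Big),\qquad f_4=\hat B_4m^2+\Big(\frac98-48\hat B_4\Big)\zeta,$$
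and
$$\mathcal A_2=f_2,\qquad \mathcal A_3=f_3,\qquad \mathcal A_4=f_4-\frac{f_2^2}4 .$$
The couplings used in [9] are $\alpha_3=\sqrt6\lambda_3$ and $\alpha_4=6\lambda_4$.

For the quadratic potential, the next coefficients are $\hat\phi_5=7/2048$ and $\hat B_6=-1/384$. The six-inflaton amplitude, which governs the tail for $2<m<3$, is
$$\mathcal A_6=\frac{21\zeta}{256}-\frac{m^2}{384}-\frac{f_2f_4}4+\frac{f_2^3}{64}.$$
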